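\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\zhu}{Zhu}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}[1]{\overline{#1}}
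\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{Chiral Homology of Open Curves and the Annulus Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the chiral homology of an open subset of a curve by means of compact supports. For every quasiconformal vertex algebra of CFT type, with arbitrary modules inserted, we prove that it is concentrated in degree zero. It follows that the chiral homology of an elliptic curve, in every degree and at every value of $q$, is the twisted Hochschild homology of an algebra of annuli which is itself concentrated in degree zero. In any genus the $i^{\text{th}}$ chiral homology group is computed by cutting along $i+2$ parallel circles. No finiteness, rationality or classical freeness is assumed.
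\end{abstract}

\maketitle

\section{Introduction}

\begin{nolabel}
Let $V$ be a quasiconformal vertex algebra and let $X_q = \C^\times/q^{\Z}$. Zhu \cite{Z} related the conformal blocks of $X_q$, as $q \rightarrow 0$, to traces on an associative algebra $\zhu(V)$. Conformal blocks are dual to the degree zero part of the chiral homology of Beilinson and Drinfeld \cite{BD}. Van Ekeren and Heluani \cite{vEH1} treated the next degree and proved
\begin{align}\label{eq:veh}
\lim_{q \rightarrow 0} H_1^{\ch}(X_q, V) \cong \mathrm{HH}_1(\zhu(V)).
\end{align}
They assume that $V$ is finitely strongly generated and \emph{classically free}. The second condition means that $\gr V$ is the arc algebra $JR_V$ of Zhu's $C_2$-algebra, and it already fails for the Ising model. They also ask what happens for $q \neq 0$, in degrees above one, and in higher genus.

One expects chiral homology to be the Hochschild homology of whatever $V$ assigns to an annulus. A priori this object is a complex, built from the configuration spaces of arbitrarily many points. For instance the chiral Zhu algebra of Nafcha \cite{Naf1, Naf2}, which governs nodal curves, is a derived algebra, and the vanishing of its higher homology is left open in \cite{Naf2}.

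We show that an annulus of finite modulus carries no higher homology at all, and neither does any other open curve. Let $X$ be a connected smooth projective complex curve, and let $M = M_1 \otimes \cdots \otimes M_n$ be a product of $V$-modules inserted at distinct points $x_1, \ldots, x_n$, where $n \geq 0$. For an analytic open set $U \subset X$ containing these points, we define $H^{\ch}_i(U, V; M)$ by taking compact supports in the construction of \cite{BD}. The case $U = X$ gives back ordinary chiral homology.
\end{nolabel}

\begin{thm}\label{thm:A}
Let $V$ be a quasiconformal vertex algebra whose translation operator $T$ is injective on $V/\C\vac$. This holds whenever $V_0 = \C\vac$. If $U \neq X$ then
\begin{align*}
H_i^{\ch}(U, V; M) = 0 \quad \text{for all $i \neq 0$}.
\end{align*}
\end{thm}

We write $\Obs(U) = \Obs(U, V; M)$ for the remaining group $H_0^{\ch}(U, V; M)$, and call it the space of observables. These vector spaces determine all chiral homology groups of the compact curve.

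\begin{thm}\label{thm:B}
Let $V$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item Let $S$ be a finite set of concentric circles in an annulus of $X$ that contains no marked point. For $\Sigma \subset S$ let $U_\Sigma$ be the complement in $X$ of the circles of $\Sigma$. For $i \leq |S| - 2$ the group $H_i^{\ch}(X, V; M)$ is the $i^{\text{th}}$ homology of the \v{C}ech complex
\begin{align}\label{eq:cech}
\cdots \rightarrow \bigoplus_{|\Sigma| = 3} \Obs(U_\Sigma) \rightarrow \bigoplus_{|\Sigma| = 2} \Obs(U_\Sigma) \rightarrow \bigoplus_{|\Sigma| = 1} \Obs(U_\Sigma).
\end{align}
\item Let $\bA_V$ be the algebra of observables on annuli, defined in \ref{no:annulus}. For all $0 < |q| < 1$ and all $i$,
\begin{align*}
H_i^{\ch}(X_q, V) \cong \ov{\mathrm{HH}}_i(\bA_V, q),
\end{align*}
where the right-hand side is reduced Hochschild homology twisted by $z \mapsto qz$, formed with the completed tensor product of \ref{no:annulus}.
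\end{enumerate}
\end{thm}

Classical freeness plays no role in these statements. Corollary \ref{cor:pbw} shows where it does enter. For $V_0 = \C\vac$ we always have $\gr \Obs(U, V) \cong \Obs(U, \gr V)$, and this space agrees with $\Obs(U, JR_V)$ exactly when $V$ is classically free.

\begin{nolabel}
The reason for Theorem \ref{thm:A} is that two shifts cancel. Modulo the vacuum, the chiral algebra of $V$ is built from induced $\CD$-modules. So the part of the chiral complex that involves $N$ points is the cohomology of locally free sheaves on $U^N$, shifted by $N$. Since $U^N$ is a Stein manifold, this cohomology with compact supports lives in degree $N$ only. The vacuum is not an induced module, and the terms that involve it do have homology in positive degrees. We show that these terms cancel one another.
\end{nolabel}

\begin{nolabel}
Several of the ideas we use are due to others.
\begin{enumerate}
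\item Compactly supported observables, and their descent along covers such as $\{U_\Sigma\}$, come from Costello and Gwilliam \cite{CG}. The expected relation between elliptic curves and Hochschild homology of modes is discussed in \cite{GW}.
\item For the enveloping vertex algebra of a Lie conformal algebra, the observables are a Chevalley complex, and concentration in degree zero follows from Serre duality in one variable. See \cite{CG, Vic, Nis} for this setting. Theorem \ref{thm:A} allows arbitrary relations, so it covers simple affine algebras, minimal models and $W$-algebras. A different construction of a prefactorization algebra on the plane from a general vertex algebra is in \cite{Bru}.
\item Our treatment of the vacuum adapts Beilinson and Drinfeld's proof that the Ran space is contractible \cite[3.4.1]{BD}.
\item The first chiral homology of elliptic curves is studied further in \cite{vEH2, vEH3}.
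\end{enumerate}
\end{nolabel}

\begin{nolabel}
The results fall short of two things one would like to know. First, they do not show that chiral homology is finite dimensional for every quasi-lisse vertex algebra. Second, $\bA_V$ is much larger than $\zhu(V)$, and its natural topology need not be separated (see \ref{ex:sq}). We do not reduce its Hochschild homology to that of $\zhu(V)$. Theorem \ref{thm:B} is therefore an unconditional counterpart of \eqref{eq:veh}, but it does not contain \eqref{eq:veh}.
\end{nolabel}

\section{Vertex Algebras}\label{sec:va}

\begin{nolabel}
We follow the conventions of \cite{vEH1} and \cite{FBZ}. Thus $V = \bigoplus_{k \geq 0} V_k$ carries operators $L_m$, $m \geq -1$, with $L_{-1} = T$ and $L_0|_{V_k} = k$, and they annihilate $\vac$. By a \emph{graded $\Der \OO$-module} we mean any representation of the $L_m$ on which $L_0$ is semisimple with eigenvalues in $\Z_{\geq 0}$. An example is $\ov{V} = V/\C\vac$. The eigenspaces need not be finite dimensional.

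A graded $\Der \OO$-module $W$ defines a right $\CD_X$-module $\CW$, which is a union of vector bundles. In a local coordinate $z$ it is $W \otimes \OO\, dz$, and $\partial_z$ acts by $-(\partial_z + T)$. The functor $W \mapsto \CW$ is exact. It sends $\C\vac \subset V$ to $\omega \subset \CA$, where $\omega = \omega_X$ and $\CA$ is the chiral algebra of $V$. We put $\ov{\CA} = \CA/\omega$.
\end{nolabel}

\begin{lem}\label{lem:inj}
If $W$ is a graded $\Der \OO$-module with $W_0 = 0$, then $T$ is injective on $W$.
\end{lem}

\begin{proof}
Suppose $w \in W_d$ is nonzero and $Tw = 0$. Let $k$ be maximal with $L_1^k w \neq 0$, so that $k < d$. From $[L_1, L_{-1}] = 2L_0$ we get
\begin{align*}
0 = L_{-1}L_1^{k+1}w = -(k+1)(2d-k)L_1^k w,
\end{align*}
which is a contradiction.
\end{proof}

\begin{nolabel}
We say that a right $\CD_X$-module has \emph{induced type} if it has an exhaustive filtration, indexed by $\Z_{\geq 0}$, whose quotients have the form $\CE \otimes_{\OO_X} \CD_X$ with $\CE$ a direct sum of line bundles.
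\end{nolabel}

\begin{lem}\label{lem:induced}
If $T$ is injective on the graded $\Der \OO$-module $W$, then $\CW$ has induced type.
\end{lem}

\begin{proof}
Put $P_k = W_k/TW_{k-1}$. Since $T$ is injective and the grading is bounded below, $W$ is the free $\C[T]$-module on homogeneous lifts of the $P_k$. The subspaces $W^{(k)} = \C[T]W_{\leq k}$ are stable under all $L_m$, and $W^{(k)}/W^{(k-1)} = \C[T] \otimes P_k$. In this quotient $L_0$ acts on $P_k$ by $k$ and the $L_m$ with $m > 0$ kill $P_k$. So $P_k$ defines a subbundle $\CE = P_k \otimes \omega^{\otimes(1-k)}$ of the associated $\CD_X$-module.

The induced map from $\CE \otimes \CD_X$ to that module is an isomorphism. Indeed in a local coordinate it sends $p \otimes \partial_z^j$ to $(-T)^j p$.
\end{proof}

\section{Chiral Homology of Open Curves}\label{sec:open}

\begin{nolabel}
Choose local coordinates at the marked points, so that each $M_a$ defines a chiral $\CA$-module $\CM_a$ supported at $x_a$. Let $\CS$ be the category of non-empty finite sets and surjections. We write $C_{X^I}$, $I \in \CS$, for the Chevalley-Cousin complex of $\CA$ with coefficients in $\CM_1, \ldots, \CM_n$. See \cite[4.2.19]{BD} or \cite[Sections 6 and 7]{vEH1}.

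In degree $-l$ this complex is
\begin{align}\label{eq:cousin}
C^{-l}_{X^I} = \Bigl( \bigoplus_{I \twoheadrightarrow [l] \sqcup [n]} \Delta_* j_* j^* \bigl( \CA^{\boxtimes l} \boxtimes \CM_1 \boxtimes \cdots \boxtimes \CM_n \bigr) \Bigr)_{S_l}.
\end{align}
Here $j$ is the embedding of the locus of distinct points, $\Delta$ is the diagonal embedding attached to the surjection, and $S_l$ acts with the signs coming from $\CA[1]$. The differential is the sum of the chiral products of pairs of factors, at least one of which is $\CA$.
\end{nolabel}

\begin{nolabel}
For a right $\CD$-module $\CN$ on $X^I$, let $\DR(\CN)$ be the de Rham complex of its analytification, placed in degrees $\leq 0$. After analytification $j_*j^*$ means that poles of finite order are allowed along the diagonals. We recall that $\DR(\CF \otimes_{\OO} \CD) \simeq \CF$ and $\DR(\omega_{X^I}) \simeq \C[|I|]$, and that $\DR$ commutes with closed embeddings.

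Let $U \subset X$ be an analytic open set containing the marked points. Diagonal embeddings are proper, so we may define
\begin{align*}
C^{\ch}(U, V; M) = \hocolim_{I \in \CS^{\op}} R\Gamma_c\bigl(U^I, \DR(C_{X^I})\bigr), \qquad H_i^{\ch}(U, V; M) = H^{-i}\bigl(C^{\ch}(U, V; M)\bigr).
\end{align*}
Godement resolutions make this a strict diagram of complexes, covariant in $U$. The functors $R\Gamma_c$ and $\hocolim$ commute with filtered colimits up to quasi-isomorphism. An exhaustive filtration of $C$, bounded below, therefore induces one of $C^{\ch}(U, V; M)$ with the expected quotients. We use the standard properties of $R\Gamma_c$, including the K\"{u}nneth formula and proper base change, as in \cite[Chapter II]{KS}.

The terms of the de Rham complexes are unions of coherent sheaves. So for $U = X$, GAGA identifies our definition with that of \cite[4.2.11, 4.2.19]{BD}.
\end{nolabel}

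\begin{nolabel}\label{no:layers}
Let $D_l \subset X^l$ be the union of the divisors $z_i = z_j$ and $z_i = x_a$. By \eqref{eq:cousin}, the diagram $I \mapsto R\Gamma_c(U^I, \DR(C_{X^I}^{-l}))$ is a left Kan extension from the group $S_l$, acting on the single object $[l] \sqcup [n]$. Its homotopy colimit is the complex of coinvariants of that group. Hence the filtration of $C$ by cohomological degree gives a filtration of $C^{\ch}(U, V; M)$ with quotients
\begin{align}\label{eq:layer}
\Bigl( R\Gamma_c\bigl(U^l, \DR(\CA^{\boxtimes l}(*D_l))\bigr)[l] \otimes M \Bigr)_{S_l}.
\end{align}
Here $l \geq 0$ if $n > 0$, and $l \geq 1$ if $n = 0$. We call these quotients the \emph{Cousin layers}.
\end{nolabel}

\section{Configuration Spaces of Open Curves}\label{sec:stein}

\begin{nolabel}
In this section and the next two, $U \neq X$. Since $X$ is connected, $U$ has no compact component. It is therefore Stein by the theorem of Behnke and Stein \cite[Section 26]{F}, and so is $U^N$. We use the following form of Serre duality \cite{S}. If $\CE$ is a holomorphic vector bundle on a Stein manifold $Y$ of dimension $N$, then
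\begin{align}\label{eq:serre}
H_c^k(Y, \CE) = 0 \quad \text{for $k \neq N$}, \qquad H_c^N(Y, \CE) = \Gamma(Y, \CE^\vee \otimes \omega_Y)',
\end{align}
where the prime denotes the continuous dual.
\end{nolabel}

\begin{prop}\label{prop:stein}
Let $\CW_1, \ldots, \CW_N$ be right $\CD_X$-modules of induced type. Then
\begin{align*}
H^k_c\bigl(U^N, \DR((\CW_1 \boxtimes \cdots \boxtimes \CW_N)(*D_N))\bigr) = 0 \quad \text{for $k \neq N$}.
\end{align*}
If $N = 1$, $U \neq \emptyset$ and $\CW_1 \neq 0$, then the group in degree $1$ is nonzero.
\end{prop}

\begin{proof}
External products and localisation are exact and commute with filtered colimits. So the module in question has an exhaustive filtration whose quotients are direct sums of modules
\begin{align*}
(\CE \otimes \CD_{X^N})(*D_N) \cong \CE(*D_N) \otimes \CD_{X^N},
\end{align*}
with $\CE$ a line bundle on $X^N$. The de Rham complex of such a module is $\CE(*D_N) = \varinjlim_m \CE(mD_N)$. By \eqref{eq:serre} its cohomology with compact supports lies in degree $N$.

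This property passes to extensions and filtered colimits, which proves the first claim. The long exact sequences also show that the cohomology of each step of the filtration injects into that of the next. For $N = 1$ the cohomology of each nonzero quotient is nonzero, since $U$ carries nonzero holomorphic sections of every line bundle and the duals in \eqref{eq:serre} are taken along inclusions of finite codimension.
\end{proof}

\section{The Vacuum}\label{sec:unit}

The module $\omega$ does not have induced type, so Proposition \ref{prop:stein} does not apply to the Cousin layers themselves. In this section we remove the factors of $\omega$.

\begin{nolabel}\label{no:unitfilt}
Let $E_NC \subset C$ be the sum of the submodules of \eqref{eq:cousin} in which all but at most $N$ of the factors $\CA$ are replaced by $\omega$. This is a subcomplex, because $\omega$ is a chiral subalgebra of $\CA$. The filtration $E$ is exhaustive and begins at $N = 0$.

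The terms of $\gr_N^E C$ have exactly $N$ factors $\ov{\CA}$, together with any number of factors $\omega$. The product of two factors $\CA$ lowers the filtration, and so does the action of a factor $\CA$ on a module. The differential of $\gr_N^E C$ therefore consists only of products with a factor $\omega$. By the unit axiom these are the canonical residue maps.

Fix $N$, put $L = [N] \sqcup [n]$, and put
\begin{align*}
\CN = j_*j^*\bigl( \ov{\CA}[1]^{\boxtimes N} \boxtimes \CM_1 \boxtimes \cdots \boxtimes \CM_n \bigr) \quad \text{on $X^L$}.
\end{align*}
Let $\CS_L$ be the following category. Its objects are finite sets $J$, required to be non-empty when $L = \emptyset$. A morphism $J \rightarrow J'$ is a surjection $L \sqcup J \rightarrow L \sqcup J'$ that is the identity on $L$. For $J \in \CS_L$ we put
\begin{align*}
\CK_J = \bigoplus_{l} \Bigl( \bigoplus_{J \rightarrow [l]} \Delta_* j_*j^* \bigl( \CN \boxtimes \omega[1]^{\boxtimes l} \bigr) \Bigr)_{S_l}, \qquad F(J) = R\Gamma_c\bigl(U^{L \sqcup J}, \DR(\CK_J)\bigr).
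\end{align*}
The inner sum runs over morphisms of $\CS_L$, and the differential of $\CK_J$ is given by residues. Inclusions of summands make $F$ a diagram on $\CS_L^{\op}$.
\end{nolabel}

\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item The complex $\gr_N^E C^{\ch}(U, V; M)$ is quasi-isomorphic to $(\hocolim_{\CS_L^{\op}} F)_{S_N}$.
\item The complex $\CK_J$ is a resolution of $\CN \boxtimes \omega_{X^J}[|J|]$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Order the $N$ factors $\ov{\CA}$ in $\gr_N^E C$. This produces a complex $\widetilde{C}$ with $\widetilde{C}_{S_N} = \gr_N^E C$. The complex $\CK_J$ is the subcomplex of $\widetilde{C}_{X^{L \sqcup J}}$ formed by the summands in which each $i \in L$ is sent to the factor labelled $i$. These inclusions give an $S_N$-equivariant map
\begin{align*}
\hocolim_{\CS_L^{\op}} F \rightarrow \hocolim_{I \in \CS^{\op}} R\Gamma_c\bigl(U^I, \DR(\widetilde{C}_{X^I})\bigr).
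\end{align*}
Filter both sides by the number $l$ of factors $\omega$. As in \ref{no:layers}, the quotients on both sides come from Kan extensions from $S_l$. Both are equal to
\begin{align*}
R\Gamma_c\bigl(U^{L \sqcup [l]}, \DR(j_*j^*(\CN \boxtimes \omega[1]^{\boxtimes l}))\bigr)_{S_l},
\end{align*}
and the map is the identity on them.

b) Let $B \subset X^L$ be the locus of distinct points. The embedding of $B \times X^J$ in $X^{L \sqcup J}$ is affine, and all the modules involved are direct images under it. So we may restrict to $B \times X^J$.

If $\CN$ is replaced by $\omega_B$, we obtain the Cousin resolution of $\omega_{B \times X^J}[|J|]$ for the stratification by diagonals \cite[3.1]{BD}. Every stratum is smooth over $B$, so the terms of this bounded resolution are flat over $\OO_B$. It therefore stays exact after tensoring over $\OO_B$ with $\CN \otimes \omega_B^{-1}$, and the result is $\CK_J$.
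\end{proof}

\begin{nolabel}\label{no:homologyF}
Assume now that $T$ is injective on $\ov{V}$. By Lemma \ref{lem:induced} and Proposition \ref{prop:stein}, the complex $R\Gamma_c(U^L, \DR(\CN))$ is concentrated in degree $0$, where its cohomology is
\begin{align}\label{eq:PN}
P_N = H^N_c\bigl(U^N, \DR(\ov{\CA}^{\boxtimes N}(*D_N))\bigr) \otimes M.
\end{align}
The decomposition of $U^L$ into connected components gives $P_N = \bigoplus_c P_{N, c}$, where $c$ runs over maps $L \rightarrow \pi_0(U)$.

By Lemma \ref{lem:reduce} b) and the holomorphic Poincar\'{e} lemma, $\DR(\CK_J) \simeq \DR(\CN) \boxtimes \C[2|J|]$. The K\"{u}nneth formula and Poincar\'{e} duality then give
\begin{align}\label{eq:kunneth}
H_k(F(J)) = \bigoplus_c P_{N, c} \otimes H_k(U^J, \C).
\end{align}

We must identify the transition maps. Given $c$, choose base points $u_i$ in the components $c(i)$, for $i \in L$. A morphism $\varphi : J \rightarrow J'$ defines a map $U^{J'} \rightarrow U^J$. Its $j^{\text{th}}$ coordinate is $z_{\varphi(j)}$ if $\varphi(j) \in J'$, and is $u_{\varphi(j)}$ if $\varphi(j) \in L$. In this way $\Phi_c(J) = H_\bullet(U^J, \C)$ becomes a functor on $\CS_L^{\op}$.

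We claim that \eqref{eq:kunneth} is an isomorphism of functors $H_\bullet(F) \cong \bigoplus_c P_{N, c} \otimes \Phi_c$. Every morphism is a composite of bijections and of morphisms of the following two kinds.
\begin{enumerate}
\item Two elements of $J$ are identified. The transition map is the trace map of the diagonal $U \rightarrow U^2$ in these two variables. Under Poincar\'{e} duality this is direct image in homology.
\item One element of $J$ is sent to some $i \in L$. The transition map is $\gamma \otimes \mathrm{id}$ for a map $\gamma : P_N \rightarrow P_N \otimes H_\bullet(U, \C)$ of degree zero. Since $P_N$ lies in degree $0$, the image of $\gamma$ lies in $P_N \otimes H_0(U, \C)$. The map $\gamma$ is the trace map of the graph of the $i^{\text{th}}$ coordinate, and this graph is a section of $U^L \times U \rightarrow U^L$. Integration over the new variable is therefore a left inverse of $\gamma$. Hence $\gamma(p) = p \otimes [u_i]$ for $p \in P_{N, c}$.
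\end{enumerate}
This proves the claim.
\end{nolabel}

\begin{lem}\label{lem:contract}
We have $H_p(\CS_L^{\op}, H_k(U^\bullet, \C)) = 0$ unless $p = k = 0$. If $U$ is connected, the group with $p = k = 0$ is one dimensional.
\end{lem}

\begin{proof}
To a point of $U^J$ attach the set $\tau \subset \pi_0(U)$ of components met by its coordinates and by the base points. The transition maps preserve $\tau$, so $U^J = \bigsqcup_\tau U^J_\tau$ functorially. Fix $\tau$ and put
\begin{align*}
\hh = \bigoplus_{p, k} H_p\bigl(\CS_L^{\op}, H_k(U^\bullet_\tau, \C)\bigr),
\end{align*}
graded by $p + k$. A component of $U^J_\tau$ is a map $J \rightarrow \tau$ whose image together with $c(L)$ is all of $\tau$. Each such component is the image of the tautological one with $J = \tau \setminus c(L)$. So $\hh_0$ is spanned by a single element $e$, and $e$ has augmentation $1$.

Disjoint union of finite sets and the cross product in homology define an associative, graded commutative product $m$ on $\hh$, with $e^2 = e$. The diagonals of $\CS_L$ and of $U^J_\tau$ define a counital coproduct $\delta$.

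The composite $m\delta$ is induced by the functor $J \mapsto J \sqcup J$ together with the diagonal maps $U^J \rightarrow U^{J \sqcup J}$. These diagonal maps are the transition maps of the folding morphisms $J \sqcup J \rightarrow J$, and the folding morphisms are natural in $J$. Hence $m\delta = \mathrm{id}$.

Suppose $\hh$ is nonzero in some positive degree, and take $h$ in the lowest such degree. Then $\delta h = h \otimes e + e \otimes h$, so $h = 2eh$. Multiplying by $e$ gives $eh = 2eh$. Thus $eh = 0$, and so $h = 0$.

If $U$ is connected there is only one choice of $\tau$, which gives the last assertion.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $V_0 = \C\vac$, then $T$ is injective on $\ov{V}$ by Lemma \ref{lem:inj}. Now assume this injectivity and fix $N$. By \ref{no:homologyF} there is a first quadrant spectral sequence
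\begin{align*}
\bigoplus_c P_{N, c} \otimes H_p\bigl(\CS_L^{\op}, H_k(U^\bullet, \C)\bigr) \Rightarrow H_{p+k}(\hocolim F).
\end{align*}
By Lemma \ref{lem:contract} it is concentrated at $p = k = 0$. Taking coinvariants of $S_N$ is exact, so Lemma \ref{lem:reduce} a) shows that $\gr_N^E C^{\ch}(U, V; M)$ is concentrated in degree $0$.

By induction on $N$ the same holds for each $E_NC^{\ch}(U, V; M)$. It then holds for their colimit $C^{\ch}(U, V; M)$.
\end{proof}

\begin{nolabel}\label{no:structure}
The proof also describes $\Obs(U)$ when $U$ is connected. This space has an exhaustive filtration $E$ with
\begin{align}\label{eq:grE}
\gr^E_N \Obs(U, V; M) \cong (P_N)_{S_N},
\end{align}
where $P_N$ is given by \eqref{eq:PN} and $P_0 = M$. The isomorphism is natural in $V$ and $M$. In particular $\Obs(U, V; M)$ is an exact functor of each $M_a$.

For the rest of this section $U$ is connected and non-empty, and there are no marked points.
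\end{nolabel}

\begin{cor}\label{cor:exact}
Let $V \rightarrow V'$ be a morphism of quasiconformal vertex algebras whose weight zero components are one dimensional. If it is injective, then so is $\Obs(U, V) \rightarrow \Obs(U, V')$. If it is surjective, then so is this map.
\end{cor}

\begin{proof}
The kernel and the cokernel of $V \rightarrow V'$ have strictly positive weights. By Lemmas \ref{lem:inj} and \ref{lem:induced} their $\CD$-modules have induced type. So in either case the kernel and cokernel of
\begin{align*}
\ov{\CA}^{\boxtimes N}(*D_N) \rightarrow \ov{\CA'}^{\boxtimes N}(*D_N)
\end{align*}
have finite filtrations whose quotients are covered by Proposition \ref{prop:stein}. The long exact sequence gives the assertion for $P_N$, and \eqref{eq:grE} gives it for $\Obs$.
\end{proof}

\begin{nolabel}
Suppose $V_0 = \C\vac$. Let $G$ be Li's standard filtration \cite{Li}, taken with respect to all homogeneous vectors. Thus $G_pV$ is spanned by the vectors $a^1(m_1) \cdots a^r(m_r)\vac$ for which the weights of the $a^i$ add up to at most $p$. It is compatible with all products and is stable under the $L_m$. The algebra $\gr^G V$ is the coordinate ring of the singular support of $V$ \cite[Section 12]{vEH1}.

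The image of $R_V$ in $\gr^G V$ is killed by $L_m$ for $m > 0$, because these operators lower the weight. So the canonical surjection $JR_V \rightarrow \gr^G V$ is a morphism of quasiconformal vertex algebras. The filtration $G$ induces filtrations of $C^{\ch}(U, V)$ and of $\Obs(U, V)$.
\end{nolabel}

\begin{cor}\label{cor:pbw}
If $V_0 = \C\vac$, then $\gr^G \Obs(U, V) \cong \Obs(U, \gr^G V)$. The natural map
\begin{align*}
\Obs(U, JR_V) \rightarrow \gr^G \Obs(U, V)
\end{align*}
is surjective. It is bijective if and only if $V$ is classically free.
\end{cor}

\begin{proof}
We have $\gr^G C^{\ch}(U, V) \simeq C^{\ch}(U, \gr^G V)$, which is concentrated in degree $0$ by Theorem \ref{thm:A}. So each $G_pC^{\ch}(U, V)$ is concentrated in degree $0$, and the sequences
\begin{align*}
0 \rightarrow H_0(G_{p-1}C^{\ch}) \rightarrow H_0(G_pC^{\ch}) \rightarrow H_0(\gr_p^G C^{\ch}) \rightarrow 0
\end{align*}
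are exact. This is the first assertion. Surjectivity follows from Corollary \ref{cor:exact}.

Let $W$ be the kernel of $JR_V \rightarrow \gr^G V$. Our map is bijective on $\gr^E_0$, and its kernel on $\gr^E_1$ is $H^1_c(U, \DR(\CW))$. By Proposition \ref{prop:stein} this kernel is nonzero unless $W = 0$.
\end{proof}

\section{Cutting along Circles}\label{sec:cut}

We now prove Theorem \ref{thm:B}. For part a), let $\Omega \subset X$ be the annulus that contains the circles of $S$.

\begin{lem}\label{lem:mixed}
Let $Y \subset \Omega^a$ be a product of $a$ circles of $S$, let $U \neq X$ be open, and let $\CE$ be a vector bundle on $X^{a+b}$. Then $H^k_c(Y \times U^b, \CE|_{Y \times U^b}) = 0$ for $k > b$. Here $\CE$ is restricted as a sheaf of vector spaces.
\end{lem}

\begin{proof}
On the Stein manifold $\Omega^a \times U^b$ the bundle $\CE$ is a direct summand of a trivial bundle, so we may take $\CE = \OO$. Resolve $\OO$ by the Dolbeault complex in the last $b$ variables. Its terms $\CF^0, \ldots, \CF^b$ consist of smooth forms that depend holomorphically on the first $a$ variables.

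Let $\pi : Y \times U^b \rightarrow U^b$ be the projection, which is proper. The set $Y$ has a basis of neighbourhoods that are products of annuli. On such a product the $\bar\partial$-equation can be solved with smooth dependence on parameters. Hence $R^k\pi_*\CF^j = 0$ for $k > 0$.

The sheaf $\pi_*\CF^j$ is a module over the smooth functions, so it is c-soft. The cohomology in question is thus computed by a complex lying in degrees $0, \ldots, b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} a)]
Put $K = |S|$. Let $B$ be the total complex of the \v{C}ech diagram formed by the complexes $C^{\ch}(U_\Sigma, V; M)$, for $\emptyset \neq \Sigma \subset S$. By Theorem \ref{thm:A}, its homology is that of \eqref{eq:cech}. It suffices to show that the cone of $B \rightarrow C^{\ch}(X, V; M)$ has no homology in degrees below $K$. We check this on each Cousin layer \eqref{eq:layer}.

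The open sets $U_{\{s\}}^l$, for $s \in S$, have intersections $U_\Sigma^l$. Their union is the complement of the closed set $Z \subset X^l$ of configurations that meet every circle of $S$. The cone on the $l^{\text{th}}$ layer is therefore
\begin{align*}
\Bigl( R\Gamma_c\bigl(Z, \DR(\CA^{\boxtimes l}(*D_l))|_Z\bigr)[l] \otimes M \Bigr)_{S_l}.
\end{align*}

Stratify $Z$ by the number $a$ of coordinates that lie on a circle, so that $a \geq K$. Each stratum is a disjoint union of sets of the form $Y \times U_S^{l-a}$, with $Y$ as in Lemma \ref{lem:mixed}. The de Rham complex lies in degrees $\leq 0$, and its terms are filtered colimits of vector bundles. By the lemma, the stratum contributes only in cohomological degrees at most $(l-a) - l \leq -K$.
\end{proof}

\begin{nolabel}\label{no:annulus}
We now omit the marked points and put $\Obs^+(U) = \C \oplus \Obs(U)$. The extra summand stands for the empty configuration. The complex $C^{\ch}(U, V)$ depends only on the Riemann surface $U$, and not on its embedding in $X$.

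Let $U$ and $U'$ be disjoint. On $U^I \times U'^{I'}$ the Chevalley-Cousin complex is the external product of those for $I$ and $I'$. This gives associative maps
\begin{align*}
\Obs^+(U) \otimes \Obs^+(U') \rightarrow \Obs^+(U \sqcup U').
\end{align*}
We denote the target by $\Obs^+(U) \hot \Obs^+(U')$, and likewise for more factors. In terms of \eqref{eq:serre}, this completion replaces tensor products of functionals on holomorphic functions of separate groups of variables by functionals on holomorphic functions of all the variables. It is part of the structure that we use.

For $0 < r < s$ put
\begin{align*}
\bA_V(r, s) = \Obs^+(\{ r < |z| < s \}), \qquad \bA_V(r, r) = \C.
\end{align*}
The inclusion of two adjacent annuli in the annulus they fill defines an associative product
\begin{align*}
\bA_V(r, s) \hot \bA_V(s, t) \rightarrow \bA_V(r, t).
\end{align*}
So $\bA_V$ is an associative algebra with one object for each radius. We call it the \emph{annulus algebra}. The group $\C^\times$ acts on it by rescaling $z$.

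Let $0 < |q| < 1$ and $\lambda = |q|^{-1}$. The normalised Hochschild complex of $\bA_V$, twisted by $q$, has in degree $k$ the term
\begin{align}\label{eq:hoch}
\bigoplus_{r_0 < \cdots < r_k \leq \lambda r_0} \bA_V(r_0, r_1) \hot \cdots \hot \bA_V(r_{k-1}, r_k) \hot \bA_V(r_k, \lambda r_0).
\end{align}
The $i^{\text{th}}$ face deletes $r_i$ and multiplies the two adjacent factors. For $i = 0$ the first factor is moved to the end by $z \mapsto q^{-1}z$ before multiplying.

The empty configurations span a direct summand of this complex. We write $\ov{\mathrm{HH}}_\bullet(\bA_V, q)$ for the homology of the complementary summand.
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:B} b)]
Let $\mathcal{R}$ be the simplicial complex whose simplices are the finite sets $\sigma \subset \R_{>0}$ with $\max \sigma \leq \lambda \min \sigma$. Let $U_\sigma \subset X_q$ be the complement of the images of the circles $|z| = r$, for $r \in \sigma$. This is the disjoint union of the annuli that appear in \eqref{eq:hoch}. So the reduced Hochschild complex is the chain complex of $\mathcal{R}$ with coefficients $\sigma \mapsto \Obs(U_\sigma)$.

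Write $j_\sigma : U_\sigma^l \rightarrow X_q^l$ for the inclusion. We claim that the complex of sheaves
\begin{align}\label{eq:res}
\cdots \rightarrow \bigoplus_{\dim \sigma = 1} j_{\sigma !}\C \rightarrow \bigoplus_{\dim \sigma = 0} j_{\sigma !}\C \rightarrow \C \rightarrow 0
\end{align}
is exact. Its stalk at a configuration is the augmented chain complex of a full subcomplex of $\mathcal{R}$. The vertices of this subcomplex are the radii whose circles miss the configuration, and these radii are dense.

Any finite set of such vertices can therefore be enlarged to a finite set in which consecutive ratios are at most $\lambda$. In the full subcomplex on a set of this kind, the link of the largest vertex is a non-empty simplex, unless only one vertex is left. Removing the vertices one at a time from the top shows that this subcomplex is contractible. This proves the claim.

Tensor \eqref{eq:res} with $\DR(\CA^{\boxtimes l}(*D_l))$ and apply $R\Gamma_c$, which commutes with direct sums and has finite cohomological dimension. It follows that the map
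\begin{align*}
\operatorname{Tot}\bigl( \sigma \mapsto C^{\ch}(U_\sigma, V) \bigr) \rightarrow C^{\ch}(X_q, V)
\end{align*}
is a quasi-isomorphism on every Cousin layer, and hence is a quasi-isomorphism. By Theorem \ref{thm:A}, the homology of the left-hand side is that of the chain complex of $\mathcal{R}$ with coefficients in $\Obs(U_\sigma)$. This is $\ov{\mathrm{HH}}_\bullet(\bA_V, q)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{nolabel}
Theorems \ref{thm:A} and \ref{thm:B} apply to every vertex operator algebra of CFT type. This includes all Virasoro minimal models, those with $p, p' \geq 3$ among them, for which the hypothesis of \eqref{eq:veh} fails. It also includes the simple affine vertex algebras at every level, since only a quasiconformal structure is needed.

With three circles, Theorem \ref{thm:B} a) expresses $H_1^{\ch}$ of any of these algebras, on a curve of any genus, as the middle homology of a three term complex. On an elliptic curve the three terms are built from the observables on three annuli, on two annuli and on one annulus.
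\end{nolabel}

\begin{nolabel}
Some hypothesis on $T$ is needed. Let $V = \C[\varepsilon]/(\varepsilon^2)$, placed in weight zero with all $L_m = 0$, so that $\ov{\CA} = \omega$. The filtration $E$ splits according to the number of factors $\varepsilon$.

Lemma \ref{lem:reduce} does not use the hypothesis on $T$. It identifies the summand with $N = 1$ with the chains on $\hocolim_J (U \times U^J)$. This space has $U$ as a retract. So $H_1^{\ch}(U, V) \neq 0$ when $U$ is an annulus.
\end{nolabel}

\begin{nolabel}\label{ex:sq}
The space $\Obs(U)$ can be larger than what correlation functions detect. Let $V = \C\vac \oplus \C[T]a$, where $a$ is primary of weight $1$ and all products in $\C[T]a$ are zero. Then $\ov{\CA} = \CD_X$. For $U$ a disc, \eqref{eq:serre} and \eqref{eq:PN} give
\begin{align*}
P_2 = \varinjlim_m \bigl( (z_1 - z_2)^m \OO(U^2) \bigr)'.
\end{align*}
This is the quotient of $\OO(U^2)'$ by the functionals of finite transversal order along the diagonal. Those functionals form a proper subspace, and it is dense because no nonzero holomorphic function vanishes to infinite order on the diagonal. So $P_2$ is nonzero but has no nonzero continuous linear functional. For this reason we work with $\Obs(U)$ itself, rather than with its separated quotient or its continuous dual.
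\end{nolabel}

\end{document}
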